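# A short proof of the weighted pointwise ergodic theorem along Hardy field sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergelson, Mondal and Son proved that weighted ergodic averages along $\lfloor a(n)\rfloor$ converge almost everywhere for a large class of Hardy field functions $a$. We give a short proof, under weaker hypotheses, that uses no ergodic theorem other than Birkhoff's. We remove the integer part by positivity and compare each sum with the corresponding integral. A separate supplement shows that logarithmic averages along $\lfloor n^k+\log^c n\rfloor$ converge for every $c>0$, which answers one of their questions.

## 1. Introduction

Let $\mathcal H$ be a maximal Hardy field, that is, a maximal field of germs of real functions at $+\infty$ that is closed under differentiation. It contains all logarithmico-exponential functions, and its elements are eventually monotone [Bos]. We write $g\ll h$ if $g=O(h)$, $g\asymp h$ if $g\ll h\ll g$, and $g\prec h$ if $g/h\to0$. We put $e(y)=e^{2\pi iy}$.

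A function $r\in\mathcal H$ of at most polynomial growth is *non-polynomial* if, for every integer $j\ge0$, either $r\prec t^j$ or $t^j\prec r$. Every $a\in\mathcal H$ of at most polynomial growth has a canonical decomposition $a=p+r$ [BKQW, Lemma 3.1]. Here $p$ is a polynomial, $r$ is non-polynomial, and $r\prec t^j$ whenever $t^j$ occurs in $p$. We assume that $|r|\to\infty$, so either $p=0$ or $d:=\deg p\ge1$.

A *weight* is a function $W\in\mathcal H$ such that $W\to\infty$ and $w=W'$ is positive and non-increasing. In particular, $W\ll t$.

Let $(X,\mu,T)$ be an invertible probability-preserving system. Let $f^*$ be the conditional expectation of $f$ on the invariant sets, so that $f^*=\int f\,d\mu$ if $T$ is ergodic. We study when

$$
\lim_{N\to\infty}\frac1{W(N)}\sum_{n\le N}w(n)f(T^{\lfloor a(n)\rfloor}x)=f^*(x)\quad\text{for a.e. }x. \tag{1}
$$

### Previous results

For $W=t$ and $f\in L^2$, convergence is due to Boshernitzan and Wierdl [BW] when $p=0$ and $|a|\gg t^\varepsilon$. It is due to Boshernitzan, Kolesnik, Quas and Wierdl [BKQW, Theorem 3.5] when $d\ge2$ and $|r|\gg(\log t)^{2^{d+1}-1+\varepsilon}$.

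The main theorem of Bergelson, Mondal and Son [BMS, Theorems 1.17 and 5.1] states:

> If $W=\log t$ and $|r|\gg(\log t)^\eta$ for some $\eta>1$, then (1) holds for every $f\in L^2$.

They also prove convergence in the following cases.

- Theorem 2.2: $a\prec t$, $\log W\ll\log|a|$, and $f\in L^1$.
- Theorem 3.1: $d\ge2$, $|r|\gg(\log t)^\eta$, $(\log t)^{\eta-1}\succ(\log W)^{2^{d+1}-2+\varepsilon}$, and $f\in L^2$.
- Theorem 4.1: $W=t$, $f\in L^2$, and either $d=1$ and $r\succ(\log t)^{2+\varepsilon}$, or $p=t/m$ with $m$ a nonzero integer.

I know of no other proof of these results.

### What is new

We give a short proof of the following theorem.

**Theorem 1.** *Let $W$ be a weight, and suppose that one of the following holds.*

*(A) $p=0$ and $\log W\ll\log|a|$.*

*(B) $d\ge1$ and, for some $\eta>1$ and $\varepsilon>0$,*
$$|r|\gg(\log t)^\eta\qquad\text{and}\qquad(\log t)^{\eta-1}\gg(\log W)^{2^d-1+\varepsilon}.$$

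*Then (1) holds for every $f\in L^2$. If (A) holds and $a\prec t$, then (1) holds for every $f\in L^1$.*

Taking $W=\log t$ gives the main theorem of [BMS]. Theorem 1 also contains the other results listed above, except for the elementary case $p=t/m$, which is treated in the remark ending Section 4. It halves the exponent $2^{d+1}-2$ of [BMS, Theorem 3.1]. For example, the ordinary averages along $\lfloor n^2+\log^cn\rfloor$ converge for $c>4$, where the known range was $c>7$.

The proof in [BMS] has four branches: slow functions, degree at least two, and two ranges of $r$ in degree one. Three of them need their own frequency decomposition. The proof also imports the pointwise theorems of [BW] and [BKQW], together with an inequality [BKQW, Theorem 5.2] that passes from $e(\beta a(n))$ to $e(\beta\lfloor a(n)\rfloor)$ at the cost of a square root. We need none of these three results, because of two changes.

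1. We never estimate an exponential sum containing an integer part. Instead we squeeze $1_{[0,1)}$ between fixed smooth functions. This also avoids the square-root loss.
2. We compare $\sum e(\beta a(n))$ with $\int e(\beta a(u))\,du$. One bound holds for all real $\beta$ on every dyadic block, so inserting the weight takes one line.

The proof of Theorem 1 occupies Sections 2–4. Section 5, which is not needed for it, adds Weyl's inequality to obtain the following.

**Theorem 2.** *If $W=\log t$ and $|r|\gg(\log t)^\eta$ for some $\eta>0$, then (1) holds for every $f\in L^2$.*

This covers $\lfloor n^k+\log^cn\rfloor$ for all $k\ge0$ and $c>0$. That range appears in the abstract of [BMS], but the case $k\ge2$, $c\le1$ is left open there as Question 1.19(3). We do not revisit the divergence theorem or the applications in [BMS].

### Credit for the ingredients

Comparison with a continuous average, followed by square summation along a sparse sequence of times, is standard in this subject; see [BKQW], [OK] and [DMW]. The squeezing argument goes back to Weyl's equidistribution criterion. Integer parts are handled by smoothing in [Bou] and by passing to a flow in [BJW]. Lemma 3 below is a form of the classical comparison theorem for weighted means [Ha, Theorem 14], which [BMS] also use.

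## 2. Standard tools

We use two consequences of L'Hôpital's rule for $g,h\in\mathcal H$.

**(H1)** If $t^{-C}\ll|g|\ll t^C$, then $g'\ll|g|/t$. Hence $|g|\asymp|g(N)|$ on $[N,2N]$.

Indeed, $\lim tg'/g=\lim\log|g|/\log t$ is finite.

**(H2)** If $g\ne0$ is non-polynomial and $h\ll|g|$, then $h^{(j)}\ll|g^{(j)}|$ for every $j$.

Indeed, each $g^{(j)}$ is nonzero and tends to $0$ or $\pm\infty$, since a finite nonzero limit would give $|g|\asymp t^j$. So L'Hôpital's rule applies repeatedly.

We also use three classical estimates for a real function $g$ on a bounded interval $I$.

**(E1)** If $g'$ is monotone and $|g'|\le1/2$, then $\sum_{n\in I}e(g(n))=\int_Ie(g(u))\,du+O(1)$ [Ti, Lemma 4.8].

**(E2)** If $g'$ is monotone and $|g'|\ge\lambda>0$, then $\int_Ie(g(u))\,du\ll1/\lambda$ [Ti, Lemma 4.2].

**(E3)** Let $k\ge2$, $N\ge1$ and $|I|\le N$. If $g\in C^k(I)$ and $0<\lambda\le|g^{(k)}|\le C\lambda$, then

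$$
\frac1N\Big|\sum_{n\in I}e(g(n))\Big|\ll_{k,C}\lambda^{1/(2^k-2)}+(\lambda N^k)^{-1/2^{k-1}}+N^{-1/2^{k-1}}.
$$

This is van der Corput's derivative test [vdC], which is also used in [BMS]. Textbooks usually state a slightly different version, so the appendix recalls the short induction.

Finitely many terms do not affect (1). We therefore start all sums and integrals at a large $t_0$. We choose it so that, on $[t_0/2,\infty)$, we have $W>3$ and the finitely many elements of $\mathcal H$ that occur are monotone, of constant sign, and satisfy the stated asymptotic inequalities. By linearity we assume $f\ge0$. Implied constants never depend on $t$, $N$ or the frequency $\beta$. From now on, $c$ denotes a small positive constant that may change from line to line.

## 3. The ergodic argument

**Lemma 3.** *Let $b\in\mathcal H$ tend to $+\infty$, and suppose that $\log W\ll\log b$. Let $\nu$ be a locally finite measure on $[t_0,\infty)$. If $\int_{(t_0,t]}b'\,d\nu=(\kappa+o(1))b(t)$, then $\int_{(t_0,t]}w\,d\nu=(\kappa+o(1))W(t)$.*

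*Proof.* Put $E(t)=\int_{(t_0,t]}b'\,(d\nu-\kappa\,du)=o(b(t))$ and $h=w/b'$. L'Hôpital's rule, applied to $\log W/\log b$, gives $hb\ll W$. Since $h$ is monotone,

$$
\int_{t_0}^tb|h'|=\Big|\,[bh]_{t_0}^t-\int_{t_0}^tw\,\Big|\ll W(t).
$$

Hence
$$\int_{(t_0,t]}w\,(d\nu-\kappa\,du)=h(t)E(t)-\int_{t_0}^tEh'=o(W(t)).\qquad\square$$

**Proof of Theorem 1 when $a\prec t$.** Let $b=|a|$, so that $b'$ decreases to $0$. For large $|k|$, with $k$ of the same sign as $a$, the integral of $b'$ over the interval $J_k=\{u>t_0:\lfloor a(u)\rfloor=k\}$ equals $1$. By monotonicity,
$$\sum_{n\in J_k}b'(n)=1+O\big(\sup\nolimits_{J_k}b'\big)=1+o(1).$$
Since $f\ge0$, Birkhoff's theorem for $T$ or $T^{-1}$ gives

$$
\sum_{t_0<n\le t}b'(n)f(T^{\lfloor a(n)\rfloor}x)=(f^*(x)+o(1))\,b(t)\quad\text{for a.e. }x.
$$

Now apply Lemma 3 to $\nu=\sum_nf(T^{\lfloor a(n)\rfloor}x)\,\delta_n$. $\square$

All remaining cases follow from one criterion. For $\beta\in\mathbb R$, put

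$$
\Delta_t(\beta)=\sum_{t_0<n\le t}w(n)e(\beta a(n))-\int_{t_0}^tw(u)e(\beta a(u))\,du.
$$

**Proposition 4.** *Suppose that $|a|\gg t$ and that, for some $\sigma>1/2$,*

$$
\Delta_t(\beta)\ll(1+|\beta|)\,\frac{W(t)}{(\log W(t))^{\sigma}} \tag{2}
$$

*for all real $\beta$ and all large $t$. Then (1) holds for every $f\in L^2$.*

*Proof.* Fix a smooth, compactly supported $\varphi\ge0$. Put $F_x(y)=\sum_{k\in\mathbb Z}\varphi(y-k)f(T^kx)$ and

$$
A_t^\varphi(x)=\sum_{t_0<n\le t}w(n)F_x(a(n)),\qquad B_t^\varphi(x)=\int_{t_0}^tw(u)F_x(a(u))\,du.
$$

*The integral converges.* By Birkhoff's theorem, for a.e. $x$,
$$\frac1Y\int_0^YF_x(y)\,dy\to\kappa(x):=f^*(x)\int\varphi\qquad(Y\to\pm\infty).$$
The substitution $y=a(u)$ shows that Lemma 3 applies with $b=|a|$ and $d\nu=F_x(a(u))\,du$. Thus $B_t^\varphi/W(t)\to\kappa$ a.e.

*The sum is close to the integral.* The difference $A_t^\varphi-B_t^\varphi$ is a finite linear combination $\sum_kz_k\,f\circ T^k$. Poisson summation gives
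$$\sum_k\varphi(y-k)e(k\theta)=\sum_{m\in\mathbb Z}\hat\varphi(\theta+m)\,e((\theta+m)y).$$
Therefore

$$
\sum_kz_ke(k\theta)=\sum_{m\in\mathbb Z}\hat\varphi(\theta+m)\,\Delta_t(\theta+m).
$$

By (2) and the rapid decay of $\hat\varphi$, this is $O_\varphi\big(W(t)(\log W(t))^{-\sigma}\big)$, uniformly in $\theta$. The spectral theorem now gives

$$
\Big\|\frac{A_t^\varphi-B_t^\varphi}{W(t)}\Big\|_2\ll_\varphi(\log W(t))^{-\sigma}\|f\|_2.
$$

Choose $\tau\in(\frac1{2\sigma},1)$, and for large $j$ define $t_j$ by $W(t_j)=\exp(j^\tau)$. The squares of these norms are summable along $(t_j)$, so $A_{t_j}^\varphi/W(t_j)\to\kappa$ a.e. Since $A_t^\varphi$ is non-decreasing in $t$ and $W(t_{j+1})/W(t_j)\to1$, it follows that

$$
A_t^\varphi/W(t)\to f^*\int\varphi\quad\text{a.e.}
$$

*The integer part.* For each integer $i\ge1$, choose smooth, compactly supported functions $0\le\varphi_-\le1_{[0,1)}\le\varphi_+$ whose integrals are within $1/i$ of $1$. Since $f\ge0$,

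$$
A_t^{\varphi_-}(x)\le\sum_{t_0<n\le t}w(n)f(T^{\lfloor a(n)\rfloor}x)\le A_t^{\varphi_+}(x).
$$

Divide by $W(t)$, let $t\to\infty$, and then let $i\to\infty$. $\square$

## 4. The exponential sum

To finish the proof of Theorem 1, we verify (2) when $|a|\gg t$. If $p=0$, let $d$ be the least integer with $a\ll t^d$. In both cases $a^{(d+1)}=r^{(d+1)}$ and $\log t\ll|r|\ll t^{d+1/2}$. By L'Hôpital's rule, (H1) and (H2),

$$
1\ll|a'|\ll|a|/t,\qquad t^{-d-1}\ll|a^{(d+1)}|\ll t^{-1/2}.
$$

By (H1), each of these two derivatives has constant order of magnitude on a dyadic interval.

Let $I=(N,N']$ with $t_0\le N<N'\le2N$, and put

$$
D=\sum_{n\in I}e(\beta a(n))-\int_Ie(\beta a(u))\,du.
$$

**Lemma 5.** *There is $\sigma>1/2$ such that $D\ll(1+|\beta|)N(\log W(N))^{-\sigma}$ for all such $I$ and all real $\beta$.*

*Proof.* If $|\beta a'|\le1/2$ throughout $I$, then $D\ll1$ by (E1). Otherwise

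$$
|\beta a'|\gg1\quad\text{throughout }I, \tag{3}
$$

and the integral is $O(1)$ by (E2). It remains to bound $s=N^{-1}\big|\sum_{n\in I}e(\beta a(n))\big|$.

Put $L=N^{d+1}|r^{(d+1)}(N)|$. Applying (E3) with $k=d+1$ gives

$$
s\ll(|\beta|L)^{-1/2^d}+(1+|\beta|)N^{-c}. \tag{4}
$$

The last term is acceptable, because $\log W(N)\ll\log N$.

*Case (A).* Choose a non-integer $\gamma$ with $t^\gamma\ll|a|\ll t^{\gamma+1/2}$. This is possible because $\log|a|/\log t$ has a finite limit. Then $L\gg N^\gamma$ by (H2), and $|\beta|\gg N^{1/2-\gamma}$ by (3). So $|\beta|L\gg N^{1/2}$, and (4) suffices.

*Case (B).* Here $|a^{(d)}|\asymp1$, and (3) says that $|\beta|N^d\gg N$. If $d\ge2$, then (E3) with $k=d$ gives

$$
s\ll|\beta|^{1/(2^d-2)}+N^{-c}. \tag{5}
$$

By (4) and (5), either $s\ll(1+|\beta|)N^{-c}$, and we are done, or

$$
s^{2^d}\ll\frac1{|\beta|L}\qquad\text{and}\qquad s^{2^d-2}\ll|\beta|.
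$$

This alternative also holds for $d=1$, where the second inequality is just (3). Multiplying the two inequalities gives $s^{2^{d+1}-2}\ll1/L$. By (H2) and the hypothesis,
$$L\gg(\log N)^{\eta-1}\gg(\log W(N))^{2^d-1+\varepsilon}.$$
The lemma follows with $\sigma=\frac12+\frac{\varepsilon}{2^{d+1}-2}$. $\square$

Now split $(t_0,t]$ at the points $N=2^it_0$. By Lemma 5 and partial summation, the block starting at $N$ contributes to $\Delta_t(\beta)$ at most a constant times

$$
(1+|\beta|)\frac{Nw(N)}{(\log W(N))^\sigma}\le2(1+|\beta|)\int_{N/2}^N\frac{w(u)\,du}{(\log W(u))^\sigma}.
$$

Summing over the blocks gives $\Delta_t(\beta)\ll(1+|\beta|)\int_3^{W(t)}(\log v)^{-\sigma}\,dv$, which implies (2). By Proposition 4, **Theorem 1 is proved.** $\square$

**Remark (the case $p=t/m$).** Let $W=t$ and $a=t/m+r$, with any $r\prec t$ in $\mathcal H$. The lengths of the half-open intervals $J_k$ of Section 3 tend monotonically to $|m|$. Hence $\#(J_k\cap\mathbb Z)-|m|$ lies eventually in $\{0,1\}$ or eventually in $\{0,-1\}$. It has mean zero, so it vanishes outside a set of $k$ of density zero. For $f\in L^2$, that set contributes $o(1)$ to the averages, by Cauchy–Schwarz and Birkhoff's theorem for $f^2$. So (1) follows from Birkhoff's theorem for $f$.

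## 5. Supplement: proof of Theorem 2

We use Weyl's inequality in the following form ([GT, Proposition 4.3]; see also [MS, Lemma 3.1]). Here $\|\cdot\|$ is the distance to the nearest integer.

**(E4)** For each $d$ there is $C\ge1$ with the following property. Let $P(n)=\sum_{j=1}^d\alpha_jn^j$ be a real polynomial, let $0<\delta<1/2$, and let $M\ge1$ be an integer. If $\big|\sum_{n=1}^Me(P(n))\big|\ge\delta M$, then there is an integer $1\le q\le\delta^{-C}$ with $\|q\alpha_j\|\le\delta^{-C}M^{-j}$ for all $j$.

By Theorem 1, we may assume that $p\ne0$, $\eta\le1$ and $r\ll(\log t)^2$. Then (H2) gives

$$
(\log u)^{\eta-1}\ll|ur'(u)|\ll\log u. \tag{6}
$$

Let $t$ be large and put $\ell=\log t$. We show that $\Delta_t(\beta)\ll(1+|\beta|)\ell^{1-c}$, which implies (2).

**Small frequencies: $|\beta|\le\ell^{-\eta/2}$.** On each dyadic block, $D/N\ll|\beta|^c+N^{-c}$. For $d=1$ this follows from (E1). For $d\ge2$ it follows from (E1), (E2) and (5), as in Lemma 5; these steps used no lower bound on $r$. Summing over the blocks gives $\Delta_t(\beta)\ll1+|\beta|^c\ell$, as required.

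**Large frequencies: $|\beta|>\ell^{-\eta/2}$.** Put $\psi(u)=e(\beta r(u))/u$. By (6), $\psi'(u)\ll(1+|\beta|)\ell/u^2$ on $[t_0,t]$. Substituting $u=e^v$ and using (E2) and (6), we get

$$
\int_Y^Z\psi(u)\,du\ll\frac{\ell^{1-\eta}}{|\beta|}\le\ell^{1-\eta/2}\qquad(t_0\le Y\le Z\le t). \tag{7}
$$

The integral in $\Delta_t(\beta)$ satisfies the same bound, because $|ua'(u)|\gg1$. It remains to bound $\sum_{t_0<n\le t}e(P(n))\psi(n)$, where $P=\beta p$.

Put $\delta=\ell^{-2}$ and $Q=\delta^{-C}$. Let $M\le t$ be the largest positive integer with $\big|\sum_{n=1}^Me(P(n))\big|\ge\delta M$. It exists because $M=1$ qualifies. The terms with $n\le Q^2$ or $M/Q<n\le M$ contribute $O(\log Q)=O(\log\ell)$. Two ranges remain, either of which may be empty.

*The range $\max(M,Q^2)<n\le t$.* By the maximality of $M$, the partial sums of $e(P(n))$ up to $u$ are $O(\delta u)$ here. Partial summation bounds the contribution by $O\big(\delta(1+|\beta|)\ell^2\big)=O(1+|\beta|)$.

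*The range $Q^2<n\le M/Q$.* By (E4), $P(n)=P_0(n)+O(Qn/M)$, where $P_0$ has coefficients in $q^{-1}\mathbb Z$ for some $q\le Q$. Replacing $P$ by $P_0$ costs $O(1)$, since $|\psi(n)|=1/n$. The sequence $e(P_0(n))$ has period $q$, so its partial sums up to $u$ equal $Gu+O(Q)$ for some $G$ with $|G|\le1$. By partial summation, the resulting sum is

$$
G\int_{Q^2}^{M/Q}\psi(u)\,du+O\big((1+|\beta|)\ell/Q\big).
$$

By (7), this is $O\big((1+|\beta|)\ell^{1-\eta/2}\big)$. Proposition 4 now gives Theorem 2. $\square$

By Lemma 3 with $b=\log t$, the conclusion also holds for $W=\log\log t$.

## Appendix: the classical estimate (E3)

The case $k=2$ is the second derivative test [Ti, Theorem 5.9]. Let $k\ge3$ and $K=2^{k-1}$. Let $s$ be the left side of (E3), and let $1/R$ be the largest of the three terms on the right. We may assume $R\ge1$. Then $\lambda\le R^{2-2K}$, $R^K\le\lambda N^k$ and $R^K\le N$.

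Put $H=\max\big(R^2,\ R^K/(\lambda N^{k-1})\big)$. Then $1\le H\le N$. Also $H\lambda\le R^{4-2K}$, because $K(k-2)\ge2K-4$.

For $1\le h\le H$, the $(k-1)$-st derivative of $g(\cdot+h)-g$ has size $\asymp h\lambda$ on $I\cap(I-h)$. Van der Corput's differencing inequality and the induction hypothesis give

$$
\begin{aligned}
s^2&\ll\frac1H+\frac1H\sum_{1\le h\le H}\frac1N\Big|\sum_{n\in I\cap(I-h)}e\big(g(n+h)-g(n)\big)\Big|\\
&\ll\frac1H+(H\lambda)^{1/(K-2)}+(H\lambda N^{k-1})^{-2/K}+N^{-2/K}\ll R^{-2}.
\end{aligned}
$$

In summing over $h$ we used $2/K<1$. $\square$
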